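\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\proof{\noindent\textbf{Proof. }}
\def\qed{{\hbox{ }\hfill$\Box$}}
\def\id{\mathbf{1}}
\def\Rbb{\mathbb{R}}
\def\Fc{\mathcal{F}}
\def\Asc{\mathscr{A}}
\def\Ssc{\mathscr{S}}
\def\Msc{\mathscr{M}}
\def\Ksc{\mathscr{K}}
\def\Hsc{\mathscr{H}}
\def\ug{\overline{\gamma}}
\def\dg{\underline{\gamma}}
\def\Var{\mathrm{Var}}
\def\imag{\mathrm{Im}\,}

\title{Recursive Models of Ambiguity:\\ A Classification by Games of Two Selves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We classify the families of niveloidal preferences that are closed under backward induction with side payments and under limits, and that contain a non-differentiable member. They form two chains indexed by $[-\infty,\infty]$. Each family consists of all leader-follower games in which the follower pays a fixed multiple of relative entropy, or is a limiting case. The variational preferences lie at the middle of a chain and the general games of two selves at its end. It follows that one invariant biseparable preference that is neither maxmin nor maxmax generates all niveloidal preferences. We also obtain a converse to the minimax inequality.
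\end{abstract}

\section{Introduction}

The examples of Ellsberg (1961) have given rise to many alternatives to subjective expected utility (SEU). Gilboa and Schmeidler (1989) replaced the prior by the worst element of a set of priors. The multiplier preferences of Hansen and Sargent (2001), axiomatized by Strzalecki (2011), penalize each prior by its relative entropy from a reference prior. Hansen and Sargent (2022) and Cerreia-Vioglio, Hansen, Maccheroni and Marinacci (2020) let the reference prior itself be uncertain. All these are variational preferences in the sense of Maccheroni, Marinacci and Rustichini (2006a), henceforth MMR.

Other models do not impose uncertainty aversion. Among them are the criterion of Hurwicz (1951), the Choquet expected utility of Schmeidler (1989), and the invariant biseparable (IB) preferences of Ghirardato, Maccheroni and Marinacci (2004). Chandrasekher, Frick, Iijima and Le Yaouanq (2022) and Xia (2020) showed that dropping uncertainty aversion from the axioms of MMR leaves exactly the preferences represented by
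\begin{equation}\label{eq:two}
V(f)=\max_{c\in C}\min_{q\in\Delta}\left(\int u(f)\,dq+c(q)\right).
\end{equation}
Xia calls them niveloidal, and reads \eqref{eq:two} as a game in which an optimistic leader picks a penalty and a pessimistic follower picks a prior.

The class \eqref{eq:two} is very large, and one would like to know which of its subclasses can serve as a theory of choice. In dynamic applications preferences are composed by backward induction, and the result ought to lie in the class one started from. This is the idea of sequential consistency in Sarin and Wakker (1998). It has been examined one model at a time. Maxmin and variational preferences have it (Sarin and Wakker 1998; Epstein and Schneider 2003; Maccheroni, Marinacci and Rustichini 2006b), whereas rank-dependent preferences do not. We ask for the list of all classes that have it, when payoffs may also accrue along the way. We call a class with this property a \textit{recursive model} if it is also closed under limits.

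Our main result, Theorem \ref{thm:main}, gives the list for all models that contain a preference with a kink. Each of them consists, for one fixed $\gamma\in[-\infty,\infty]$, of all preferences of the first, or all preferences of the second, of the forms
\begin{subequations}\label{eq:list}
\begin{align}
V(f)&=\min_{p\in\Delta}\left(\frac1\gamma\log\int e^{\gamma u(f)}\,dp+c(p)\right),\label{eq:lista}\\
V(f)&=\max_{p\in\Delta}\left(\frac1\gamma\log\int e^{\gamma u(f)}\,dp-b(p)\right).\label{eq:listb}
\end{align}
\end{subequations}
The cases $\gamma=0,\pm\infty$ are limits. As $\gamma$ increases, the class \eqref{eq:lista} grows from a penalized worst-case rule, through the misspecification averse preferences ($\gamma<0$) and the variational preferences ($\gamma=0$), to the whole class \eqref{eq:two}. Thus there is a single chain of recursive models between the theorem of MMR and the two-selves theorem. Neither a game nor an entropy appears in the hypotheses. Nor do we assume convexity, symmetry, a reference probability, or any regularity beyond that of a niveloid.

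The theorem also computes the model generated by any given preference. For example, a Hurwicz criterion on three states, used at every node of a tree, approximates every niveloidal preference. A further consequence concerns the order of moves. For two arbitrary niveloidal selves, the inequality $\max\min\le\min\max$ survives exactly when one self is of the form \eqref{eq:lista} and the other of the form \eqref{eq:listb} with the same $\gamma$. For the models without kinks we find all multiplier preferences they contain, and we show that no classification by the same indices is possible.

Classifying composition-closed classes of functions goes back to Post (1941), for Boolean functions. Entropic functionals have been singled out before, by the sure-thing principle (Strzalecki 2011) and by time consistency with law invariance (Kupper and Schachermayer 2009). Those results characterize one functional under a separability or symmetry assumption. The way entropic functionals arise here is closer to the appearance of $\ell_p$ in the theorem of Krivine (1976) and to the small-risk limits of Skiadas (2013). Theorem \ref{thm:order} is an analogue of a theorem of Schep (1995), who showed that two Banach function norms satisfy Minkowski's integral inequality up to a constant if and only if, for some $p$, one is $p$-convex and the other $p$-concave. Our proofs borrow two devices from the theory of viscosity solutions: detecting non-concavity by a test function (Alvarez, Lasry and Lions 1997), and comparing a monotone scheme with a strict subsolution (Barles and Souganidis 1991).

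Section \ref{sec:pre} fixes the setting. Section \ref{sec:main} contains the representation and classification theorems and their interpretation. Section \ref{sec:ib} treats IB preferences, Section \ref{sec:special} works out examples, and Section \ref{sec:amb} studies ambiguity attitude and the order of moves. The proofs are in the Appendices.

\section{Preliminaries}\label{sec:pre}

Fix a set $S$ of states, an algebra $\Sigma$ on $S$, and a convex set $X$ of consequences. The measurable maps $f:S\to X$ with finite range are the \textit{acts}; they form the set $\Fc$, which contains $X$ as the constant acts. We write $B_0(\Sigma)$ for the real simple functions with the supnorm, and $\Delta$ for the finitely additive probabilities with the weak* topology. For $S=\{1,\dots,n\}$ these are $\Rbb^n$ and the simplex $\Delta_n$. In that case $p\cdot y^2=\sum_sp_sy_s^2$, $\Var_p(y)=p\cdot y^2-(p\cdot y)^2$, and $\id=(1,\dots,1)$.

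A \textit{niveloid} is a monotone functional $I:B_0(\Sigma)\to\Rbb$ with $I(\varphi+a)=I(\varphi)+a$ for all $a\in\Rbb$. It is $1$-Lipschitz. It is \textit{normalized} if $I(0)=0$. Its \textit{dual} is the niveloid $\bar I(\varphi)=-I(-\varphi)$. The \textit{entropic} niveloids are
$$E^p_\gamma(\varphi)=\frac1\gamma\log\int e^{\gamma\varphi}\,dp\quad(\gamma\in\Rbb\setminus\{0\}),\qquad E^p_0(\varphi)=\int\varphi\,dp .$$
On $\Rbb^2$ we write $E^r_\gamma$ for $E_\gamma^{(r,1-r)}$ and put
$$m_\gamma=E_\gamma^{1/2},\qquad m_{-\infty}=\min,\qquad m_\infty=\max.$$
Then $m_\gamma$ is continuous in $\gamma\in[-\infty,\infty]$. We apply it to pairs of functions state by state.

\begin{definition}
Let $\gamma\in[-\infty,\infty]$. A niveloid $I$ is $\gamma$-concave if
$$I(m_\gamma(\varphi,\psi))\ge m_\gamma(I(\varphi),I(\psi))\quad\mbox{for all }\varphi,\psi,$$
and $\gamma$-convex if the reverse inequality holds. The $\gamma$-concave niveloids on the spaces $\Rbb^n$, $n\ge1$, form the class $\Asc_\gamma$, and the $\gamma$-convex ones the class $\Ssc_\gamma$.
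\end{definition}

For $\gamma=0$ these are concavity and convexity. By monotonicity, $\Asc_\infty=\Ssc_{-\infty}$ is the class of all niveloids on the spaces $\Rbb^n$. Duality exchanges $\Asc_\gamma$ and $\Ssc_{-\gamma}$.

\begin{definition}\label{def:model}
A recursive model is a class $\Msc$ of niveloids on the spaces $\Rbb^n$, $n\ge1$, with the following properties.
\begin{description}
\item[M1 (Side Payments)] $\Msc$ contains $\varphi\mapsto\varphi_s+a$ on $\Rbb^n$, for all $s\le n$ and $a\in\Rbb$.
\item[M2 (Backward Induction)] If $I$ on $\Rbb^n$ and $J_1,\dots,J_n$ on $\Rbb^k$ belong to $\Msc$, then so does $\varphi\mapsto I(J_1(\varphi),\dots,J_n(\varphi))$.
\item[M3 (Limits)] $\Msc$ is closed under pointwise limits.
\end{description}
It is trivial if it contains only the functionals in M1.
\end{definition}

In M2 the decision maker observes one of $n$ signals, evaluates the act by $J_i$ after signal $i$, and aggregates by $I$. By M1 and M2, $\Msc$ contains $\varphi\mapsto I(a+\varphi)-I(a)$ along with $I$. This is the same decision maker holding the background payoff $a\in\Rbb^n$.

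Let $\langle\Ksc\rangle$ be the smallest recursive model containing a set $\Ksc$ of niveloids. Consider a finite tree whose inner nodes carry members of $\Ksc$, whose branches carry payments, and whose leaves are labelled by states. Backward induction on it defines a niveloid. Since niveloids are $1$-Lipschitz, $\langle\Ksc\rangle$ is exactly the set of pointwise limits of such niveloids.

Lemma \ref{lma:chain} shows that $\Asc_\gamma$ and $\Ssc_\gamma$ are recursive models, that $\Asc_\gamma$ increases and $\Ssc_\gamma$ decreases with $\gamma$, and that the following extrema are attained:
$$\ug(\Ksc)=\min\{\gamma\,|\,\Ksc\subseteq\Asc_\gamma\},\qquad \dg(\Ksc)=\max\{\gamma\,|\,\Ksc\subseteq\Ssc_\gamma\}.$$
We call them the \textit{upper} and \textit{lower indices} of $\Ksc$. In particular, $\Ksc$ and $\langle\Ksc\rangle$ have the same indices.

\section{Recursive Models of Niveloidal Preferences}\label{sec:main}

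\subsection{Representations}

A relation $\succsim$ on $\Fc$ is a \textit{niveloidal preference} if it satisfies the four axioms below.
\begin{description}
\item[Axiom A1 (Weak Order)] $\succsim$ is complete and transitive, and $\succ$ is nonempty.
\item[Axiom A2 (Monotonicity)] $f\succsim g$ whenever $f(s)\succsim g(s)$ in every state.
\item[Axiom A3 (Archimedean)] If $f\succ g\succ h$, then $\alpha f+(1-\alpha)h\succ g\succ\beta f+(1-\beta)h$ for some $\alpha,\beta\in(0,1)$.
\item[Axiom A4 (Weak C-Independence)] For $\alpha\in(0,1)$, the ranking of $\alpha f+(1-\alpha)x$ and $\alpha g+(1-\alpha)x$ does not depend on $x\in X$.
\end{description}
By MMR (Lemma 28), these axioms hold if and only if $\succsim$ is represented by $V(f)=I(u(f))$, with $u$ affine and nonconstant and $I$ a normalized niveloid. Given $u$, the niveloid is unique. Throughout we fix $u$ and assume $u(X)=\Rbb$. Like a multiplier parameter, $\gamma$ is measured relative to the unit of $u$.

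We say that $\succsim$ \textit{belongs to} $\Msc$ if $(x_1,\dots,x_n)\mapsto I(\sum_ix_i\id_{A_i})$ lies in $\Msc$ for every partition of $S$ into finitely many nonempty events $A_i$. Let $f\oplus_\gamma g$ be an act with utility $m_\gamma(u(f),u(g))$.
\begin{description}
\item[Axiom A5$_\gamma$ ($\gamma$-Uncertainty Aversion)] If $f\sim g$, then $f\oplus_\gamma g\succsim f$.
\item[Axiom A6$_\gamma$ ($\gamma$-Uncertainty Seeking)] If $f\sim g$, then $f\succsim f\oplus_\gamma g$.
\end{description}
Axiom A5$_0$ is ordinary uncertainty aversion. For $\gamma<0$, the decision maker hedges even at a premium. For $\gamma>0$, she is only required to hedge when subsidized.

\begin{theorem}\label{thm:rep}
For a niveloidal preference $\succsim$ and $\gamma\in\Rbb$, the following conditions are equivalent:
\begin{description}
\item[(i)] $\succsim$ satisfies Axiom A5$_\gamma$;
\item[(ii)] $\succsim$ belongs to $\Asc_\gamma$;
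\item[(iii)] $V(f)=\min_{p\in\Delta}\big(E^p_\gamma(u(f))+c(p)\big)$ for a lower semicontinuous $c:\Delta\to[0,\infty]$ with $\min c=0$.
\end{description}
The smallest such $c$ is $c^*(p)=\sup_{f}\big(V(f)-E^p_\gamma(u(f))\big)$. Dually, Axiom A6$_\gamma$, membership in $\Ssc_\gamma$, and representation \eqref{eq:listb} are equivalent.
\end{theorem}

\proof See Appendix \ref{sec:proofs}.\qed

\subsection{Classification}

The main theorem says that a recursive model with a kink cannot be anything else.

\begin{theorem}\label{thm:main}
Let $\Msc$ be a nontrivial recursive model with indices $\dg$ and $\ug$. Then $\dg\le\ug$, and $m_\gamma\in\Msc$ if and only if $\gamma\in[\dg,\ug]$. Moreover:
\begin{description}
\item[(i)] if $\dg=-\infty$, then $\Msc=\Asc_{\ug}$;
\item[(ii)] if $\ug=\infty$, then $\Msc=\Ssc_{\dg}$;
\item[(iii)] otherwise every member of $\Msc$ has a Lipschitz gradient; if in addition $\dg=\ug=\gamma$, then $\Msc$ consists of all functionals $E^p_\gamma+a$, $a\in\Rbb$.
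\end{description}
Hence the recursive models with a non-differentiable member are exactly the classes $\Asc_\gamma$ and $\Ssc_\gamma$, $\gamma\in[-\infty,\infty]$. These are pairwise distinct, except that $\Asc_\infty=\Ssc_{-\infty}$.
\end{theorem}

\proof See Appendix \ref{sec:proofs}.\qed

\medskip

The proof has three steps. A failure of $\gamma$-concavity can be located at a single act, as a strict second-order inequality. Side payments move that act to the origin, and a tree shaped like a gambler's ruin accumulates the small gain until it yields a normalized member of $\Msc$ lying above $E_\gamma^p$. When $\dg=-\infty$, the dual construction yields members below $m_\gamma$ for every real $\gamma$, so $\min\in\Msc$. Minima of the functionals built in the second step then fill out $\Asc_{\ug}$.

The theorem shows in particular that every nontrivial recursive model contains the worst-case rule, the best-case rule, or an entropic niveloid on two equally likely states. The indices determine the model if one of them is infinite or if they coincide. In every other case they do not.

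\begin{proposition}\label{prop:many}
If $-\infty<\alpha<\beta<\infty$, there are at least continuum many recursive models with $\dg=\alpha$ and $\ug=\beta$.
\end{proposition}

\proof See Appendix \ref{sec:proofs}.\qed

\begin{remark}
Side payments cannot be dispensed with. The maxmin functionals and the IB functionals satisfy M2 and M3, but a background payoff destroys positive homogeneity. Section \ref{sec:ib} finds the recursive models that they generate.
\end{remark}

\subsection{Interpretations: Leader-Follower Games}

Let $S$ be finite and let $R(q\|p)$ denote relative entropy. By the Gibbs variational formula (see Dupuis and Ellis 1997), $E^p_\gamma(\varphi)$ is the minimum over $q$ of $q\cdot\varphi-R(q\|p)/\gamma$ if $\gamma<0$, and the maximum if $\gamma>0$. For $\gamma<0$, the preferences in $\Ssc_\gamma$ are therefore
$$V(f)=\max_{p\in\Delta}\min_{q\in\Delta}\left(\int u(f)\,dq+\frac{1}{|\gamma|}R(q\|p)-b(p)\right).$$
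\begin{description}
\item[Stage 1:] The optimistic self announces a prior $p$ at a cost $b(p)$.
\item[Stage 2:] The pessimistic self replaces $p$ by $q$ at the cost $R(q\|p)/|\gamma|$.
\end{description}
For $\Asc_\gamma$ with $\gamma>0$ the roles are reversed. For $\Asc_\gamma$ with $\gamma<0$ both selves are pessimists; if $c$ takes only the values $0$ and $\infty$, this is the criterion of Hansen and Sargent (2022). At $\gamma=0$ the follower cannot move. At the end of the chain he is unrestricted, since every niveloid satisfies
$$I(\varphi)=\max_{\psi}\min_{q\in\Delta}\big(q\cdot(\varphi-\psi)+I(\psi)\big).$$
This last identity underlies the proof of \eqref{eq:two} in Xia (2020).

Theorem \ref{thm:main} thus says that a recursive model with a kink cannot restrict the leader's cost at all. The only restriction it can impose is on the follower, and it must be a price per unit of relative entropy.

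\section{Invariant Biseparable Preferences}\label{sec:ib}

The IB preferences are those whose niveloid is positively homogeneous (Ghirardato, Maccheroni and Marinacci 2004). The concave ones are maxmin and the convex ones are maxmax. Call $\min_{s\in A}\varphi_s$ a \textit{worst-case rule} and $\max_{s\in A}\varphi_s$ a \textit{best-case rule}.

\begin{theorem}\label{thm:ib}
Let $I$ be a positively homogeneous, nonlinear niveloid on $\Rbb^n$.
\begin{description}
\item[(i)] If $I$ is neither concave nor convex, then $\langle I\rangle$ is the class of all niveloids.
\item[(ii)] If $I$ is concave, then $\langle I\rangle=\Asc_{-\infty}$ when $I$ is a worst-case rule, and $\langle I\rangle=\Asc_0$ otherwise.
\item[(iii)] If $I$ is convex, then $\langle I\rangle=\Ssc_{\infty}$ when $I$ is a best-case rule, and $\langle I\rangle=\Ssc_0$ otherwise.
\end{description}
\end{theorem}

\proof See Appendix \ref{sec:proofs}.\qed

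\medskip

Take any $I$ as in (i) and any finite list of strict choices made by a niveloidal decision maker. Then some decision maker who uses $I$ at every node of a finite tree with side payments makes the same choices. If the tree and the payments are unobserved, assuming the particular form $I$ places no restriction on such data beyond Axioms A1--A4.

\section{Special Cases}\label{sec:special}

For a niveloid $J$ on $\Rbb^2$ with Lipschitz gradient, put $g(x)=J(x,0)$. By Lemma \ref{lma:second}(b), for real $\gamma$,
\begin{equation}\label{eq:binary}
J\in\Asc_\gamma\iff g''\le\gamma\, g'(1-g')\mbox{ a.e.},
\end{equation}
and $J\in\Ssc_\gamma$ corresponds to the reverse inequality.

\subsection{Variational Preferences}

The monotone mean-variance preference of MMR on two equally likely states has
$$g(x)=\min_{r\in[0,1]}\big(rx+2\theta(r-\tfrac12)^2\big),\qquad\theta>0.$$
On $|x|<2\theta$, $g'$ sweeps out $(0,1)$ and $g''=-1/(4\theta)$. Outside this interval $g$ is linear with slope $0$ or $1$. Its indices are therefore $-\infty$ and $-1/\theta$, and it generates exactly $\Asc_{-1/\theta}$. So a differentiable preference with a quadratic penalty generates a class described by relative entropy, kinks included.

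By contrast, consider the smooth ambiguity preference of Klibanoff, Marinacci and Mukerji (2005) with an exponential index, $E^\mu_{\gamma}(p^1\cdot\varphi,\dots,p^k\cdot\varphi)$ with $\gamma<0$. It lies in $\Ssc_\gamma\cap\Asc_0$, so it never generates a kink.

\subsection{$\alpha$-Maxmin and Choquet Preferences}

Let $I=\alpha\min+(1-\alpha)\max$ on $\Rbb^3$, with $0<\alpha<1$. Then
$$I(1,0,0)+I(0,1,0)>I(1,1,0),\qquad I(1,1,0)+I(0,1,1)<I(1,2,1).$$
Hence $I$ is neither concave nor convex, and it generates all niveloids, however close $\alpha$ is to $1$.

A Choquet integral is concave if and only if its capacity is convex, and dually (Schmeidler 1989). Every capacity that is neither convex nor concave therefore generates all niveloids.

\section{Ambiguity Attitude}\label{sec:amb}

Following Ghirardato and Marinacci (2002), $\succsim_1$ is \textit{more ambiguity averse} than $\succsim_2$ if $x\succsim_2f$ implies $x\succsim_1f$ for $x\in X$ and $f\in\Fc$. With a common $u$ this means $V_1\le V_2$. Within $\Asc_\gamma$, $\gamma\in\Rbb$, it amounts to $c_1^*\le c_2^*$.

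We now ask how ambiguity attitude depends on who leads. Describe two selves by normalized niveloids $I$ on $\Rbb^n$ and $J$ on $\Rbb^k$, with which they aggregate over their own moves $i$ and $j$. So far these have been $\min$ and $\max$. A \textit{game form} assigns a prior $p_{ij}$ to each pair of moves. With $x_{ij}=\int u(f)\,dp_{ij}$, the value of $f$ is $J_j(I_i(x_{ij}))$ when $J$ leads, and $I_i(J_j(x_{ij}))$ when $I$ leads. Here a subscript indicates the variable being aggregated.

\begin{theorem}\label{thm:order}
The following conditions are equivalent:
\begin{description}
\item[(i)] for every state space and game form, the decision maker is more ambiguity averse when $J$ leads than when $I$ leads;
\item[(ii)] $J_j(I_i(x_{ij}))\le I_i(J_j(x_{ij}))$ for every real matrix $(x_{ij})$;
\item[(iii)] $\ug(I)\le\dg(J)$, that is, $I\in\Asc_\gamma$ and $J\in\Ssc_\gamma$ for some $\gamma\in[-\infty,\infty]$.
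\end{description}
\end{theorem}

\proof See Appendix \ref{sec:proofs}.\qed

\medskip

Condition (ii) compares preferences on different spaces, and so involves no common beliefs. It gives the indices a behavioral meaning: moving second is always an advantage exactly when the index interval of one self lies below that of the other.

\appendix
\section*{Appendix}

\section{Niveloids}\label{sec:niv}

For real $\gamma$, let $h(t)=e^{\gamma t}/\gamma$ if $\gamma\ne0$ and $h(t)=t$ if $\gamma=0$. Then $h'>0$, $h''=\gamma h'$, and $h(E^p_\gamma(\varphi))=\int h(\varphi)\,dp$. For a niveloid $I$, put $G=h\circ I\circ h^{-1}$, with $h^{-1}$ applied state by state. It is defined and locally Lipschitz on the open convex set $U$ of simple functions with values in $h(\Rbb)$. The niveloid $I$ is $\gamma$-concave if and only if $G$ is midpoint concave, hence if and only if $G$ is concave.

\begin{lemma}\label{lma:support}
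For a niveloid $I$ on $B_0(\Sigma)$ and real $\gamma$, the following are equivalent:
\begin{description}
\item[(a)] $I$ is $\gamma$-concave;
\item[(b)] for every $\psi$ there is $p\in\Delta$ with $I(\varphi)\le I(\psi)+E^p_\gamma(\varphi-\psi)$ for all $\varphi$;
\item[(c)] $I=\min_{p\in\Delta}\big(E_\gamma^p+c(p)\big)$ for some $c:\Delta\to(-\infty,\infty]$.
\end{description}
The smallest $c$ in (c) is the lower semicontinuous function $c^*(p)=\sup_\varphi(I(\varphi)-E_\gamma^p(\varphi))$.
\end{lemma}

\proof (a)$\Rightarrow$(b): The niveloid $I(\psi+\cdot)-I(\psi)$ is again $\gamma$-concave, so we may assume $\psi=0$ and $I(0)=0$. The continuous concave function $G$ has a supergradient $p$ at the constant $h(0)$. Since $G$ is monotone and fixes constants, $p\in\Delta$. Hence $G(w)\le\int w\,dp$ on $U$, which says $I\le E^p_\gamma$.

(b)$\Rightarrow$(c): Always $I\le E^q_\gamma+c^*(q)$. Given $\psi$, take $p$ from (b) and let $q\in\Delta$ have density proportional to $e^{-\gamma\psi}$ with respect to $p$. Then $E^p_\gamma(\varphi-\psi)=E^q_\gamma(\varphi)-E^q_\gamma(\psi)$. Hence $c^*(q)=I(\psi)-E^q_\gamma(\psi)$, and the minimum at $\psi$ is attained by $q$. Any $c$ in (c) clearly dominates $c^*$, and $c^*$ is a supremum of continuous functions.

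(c)$\Rightarrow$(a): Each $E^p_\gamma+c(p)$ with $c(p)<\infty$ satisfies the defining inequality with equality. Since $m_\gamma$ is monotone, infima preserve $\gamma$-concavity.\qed

\begin{lemma}\label{lma:second}
Let $I$ be a niveloid on $\Rbb^n$ and $\gamma\in\Rbb$.
\begin{description}
\item[(a)] If $I$ is not $\gamma$-concave, there are $a,y\in\Rbb^n$, $p\in\Delta_n$ and a quadratic form $H$ such that
\begin{equation}\label{eq:test}
\begin{gathered}
I(a+z)-I(a)\ge p\cdot z+\tfrac12H(z)+o(|z|^2),\\
p\cdot y=0,\qquad H(y)>\gamma\,p\cdot y^2 .
\end{gathered}
\end{equation}
\item[(b)] If $\nabla I$ is Lipschitz, then $I$ is $\gamma$-concave if and only if, for almost every $a$, $D^2I(a)(x,x)\le\gamma\Var_{\nabla I(a)}(x)$ for all $x$.
\end{description}
\end{lemma}

\proof Let $W$ be twice differentiable at $a$, with gradient $p$. Put $Q=h\circ W\circ h^{-1}$ and $v_s=h'(a_s)x_s$. Differentiating $h\circ W=Q\circ h$ twice in the direction $x$ and using $h''=\gamma h'$ gives
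\begin{equation}\label{eq:hess}
D^2Q(h(a))(v,v)=h'(W(a))\big[D^2W(a)(x,x)-\gamma\Var_p(x)\big].
\end{equation}
A function with locally Lipschitz gradient is concave if and only if its Hessian is negative semidefinite almost everywhere. With $W=I$, this proves (b).

For (a), $G$ is not concave, so it lies strictly below its chord at some point $w^0+t_0v$ of a segment $[w^0,w^0+v]\subset U$. Write $w=w^0+tv+\zeta$ with $\zeta\perp v$, and set
$$Q(w)=(1-t)G(w^0)+tG(w^0+v)-\varepsilon t(1-t)-M|\zeta|^2 .$$
Fix $\varepsilon>0$ so small that $G-Q=-\eta<0$ at $w^0+t_0v$. Fix $\rho>0$ such that the cylinder $K=\{0\le t\le1,\ |\zeta|\le\rho\}$ lies in $U$, and let $L$ be a Lipschitz constant of $G$ on $K$. On the two ends of $K$,
$$G-Q\ge M|\zeta|^2-L|\zeta|\ge-L^2/(4M).$$
On its side, $G-Q\ge M\rho^2-C$ with $C$ independent of $M$. For large $M$, the minimum of $G-Q$ on $K$ is thus attained at an interior point $h(a)$. Add a constant to $Q$ so that this minimum is $0$. Then $W=h^{-1}\circ Q\circ h$ is smooth near $a$ and touches $I$ from below at $a$.

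Let $p=\nabla W(a)$. Monotonicity of $I$ gives $p\ge0$. The inequality $W(a+t\id)\le W(a)+t$ gives $p\cdot\id=1$ and $D^2W(a)(\id,\id)\le0$. Since $D^2Q(v,v)=2\varepsilon$, identity \eqref{eq:hess} provides $x$ with $D^2W(a)(x,x)>\gamma\Var_p(x)$. This $x$ cannot be a multiple of $\id$. Choose a linear form $\lambda$ with $\lambda(\id)=1$ and $\lambda(x)=0$, and put $z'=z-\lambda(z)\id$. Then
$$I(a+z)=\lambda(z)+I(a+z')\ge\lambda(z)+W(a+z').$$
This is the first line of \eqref{eq:test} with $H(z)=D^2W(a)(z',z')$. For $y=x-(p\cdot x)\id$ we have $y'=x$, $p\cdot y=0$ and $p\cdot y^2=\Var_p(x)$, which gives the second line.\qed

\begin{lemma}\label{lma:chain}
The following statements and their duals hold.
\begin{description}
\item[(a)] Each $\Asc_\gamma$ is a recursive model.
\item[(b)] $\Asc_{-\infty}$ consists of the niveloids $\min_s(\varphi_s+c_s)$, with $c_s\in(-\infty,\infty]$ not all infinite.
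\item[(c)] For each $I$, the set $\{\gamma\,|\,I\in\Asc_\gamma\}$ is a closed interval containing $\infty$.
\item[(d)] Both indices of $m_\gamma$ equal $\gamma$, for every $\gamma\in[-\infty,\infty]$.
\end{description}
\end{lemma}

\proof (a) M1 and M3 are clear. For M2, apply the defining inequality to each $J_i$, then the monotonicity of $I$, then the defining inequality to $I$.

(b) The displayed niveloids preserve minima. Conversely, let $I$ preserve minima. For large $N$, $\varphi$ is the minimum over $s$ of the vectors $\varphi_s\id+N(\id-e_s)$, where $e_s$ is the $s$-th unit vector. Hence $I(\varphi)=\min_s\big(\varphi_s+I(N(\id-e_s))\big)$. Let $N\uparrow\infty$.

(c) The set is closed because $m_\gamma$ is continuous in $\gamma$. For real $\gamma$, \eqref{eq:hess} with $Q$ linear gives
\begin{equation}\label{eq:hessE}
D^2E^p_\gamma(x,x)=\gamma\Var_{\nabla E^p_\gamma}(x).
\end{equation}
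By Lemma \ref{lma:second}(b), $E_\gamma^p$ is $\delta$-concave for all $\delta\ge\gamma$. The coordinates $\varphi_s$ are $\delta$-concave for all $\delta$. Infima preserve $\delta$-concavity, so Lemma \ref{lma:support}(c) and part (b) give $\Asc_\gamma\subseteq\Asc_\delta$ whenever $\gamma\le\delta$.

(d) For real $\gamma$, use \eqref{eq:hessE} and Lemma \ref{lma:second}(b). The functional $\min$ lies in $\Asc_{-\infty}$. The pair $(1,0),(0,1)$ shows that it is not $\delta$-convex for any $\delta>-\infty$. The case of $\max$ is dual.\qed

\medskip

We come to the main construction. Given a niveloid $I$ on $\Rbb^n$, vectors $a,y\in\Rbb^n$ and $\delta>0$, let $J=I(a+\cdot)-I(a)$. Define niveloids $T^r_N$ on $\Rbb^2$, for $r\in\Rbb$ and $N\ge0$, as follows. For all $N$, $T^r_N$ is the first coordinate if $r\ge1$ and the second coordinate if $r\le0$. For $0<r<1$, $T_0^r$ is the second coordinate and
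$$T^r_{N+1}=J\big(T_N^{r+\delta y_1},\dots,T_N^{r+\delta y_n}\big).$$
Each $T^r_N$ is normalized and belongs to $\langle I\rangle$.

\begin{lemma}\label{lma:tree}
Suppose that \eqref{eq:test} holds, and let $0<\varepsilon<L$. For every sufficiently small $\delta$ there is $N_0$ such that
$$T^r_N(x,0)\ge E^r_\gamma(x,0)-\varepsilon\qquad\mbox{for }N\ge N_0,\ r\in[0,1],\ |x|\le L.$$
If both inequalities in \eqref{eq:test} are reversed, the same holds with $T^r_N(x,0)\le E^r_\gamma(x,0)+\varepsilon$.
\end{lemma}

\proof Let $w(r,x)=h^{-1}\big(rh(x)+(1-r)h(0)\big)$, which equals $E^r_\gamma(x,0)$ for $r\in[0,1]$. Choose $\sigma>0$ such that $w$ is smooth near $[-\sigma,1+\sigma]\times[-L,L]$ and, for $|x|\le L$,
\begin{equation}\label{eq:edge}
\begin{aligned}
|w(r,x)|&\le\varepsilon&&\mbox{for }r\in[-\sigma,0],\\
|w(r,x)-x|&\le\varepsilon&&\mbox{for }r\in[1,1+\sigma].
\end{aligned}
\end{equation}
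For $|x|<\varepsilon$ and $r\in[0,1]$, both $T^r_N(x,0)$ and $w(r,x)$ lie between $0$ and $x$, so the claim holds. Assume from now on that $\varepsilon\le|x|\le L$.

We have $w_r=(h(x)-h(0))/h'(w)$, which is bounded away from $0$, and $w_{rr}=-\gamma w_r^2$. Let $\delta\max_s|y_s|\le\sigma$ and $r\in[0,1]$, and put
$$z_s=w(r+\delta y_s,x)-w(r,x)=\delta w_ry_s-\tfrac12\delta^2\gamma w_r^2y_s^2+O(\delta^3).$$
By \eqref{eq:test}, uniformly in $r$ and $x$,
$$J(z)\ge\tfrac12\delta^2w_r^2\big(H(y)-\gamma\,p\cdot y^2\big)+o(\delta^2).$$
So for every small $\delta$ there is $\kappa>0$ such that $J(z)\ge\kappa$ for all these $r$ and $x$.

Put $d_N=\max(\varepsilon,L-N\kappa)$. We show by induction that
$$T^r_N(x,0)\ge w(r,x)-d_N\qquad\mbox{for }r\in[-\sigma,1+\sigma].$$
For $r\notin(0,1)$ this follows from \eqref{eq:edge}. For $r\in(0,1)$ it holds at $N=0$ because $|w|\le L$. If it holds for $N$, then monotonicity and translation invariance of $J$ give
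$$T^r_{N+1}(x,0)\ge w(r,x)+J(z)-d_N\ge w(r,x)-d_{N+1}.$$
Take $N_0\ge L/\kappa$. For the reversed statement, apply the first to $\bar I$, with $-a$, $-H$, $-\gamma$ and the same $p$ and $y$. The niveloids so constructed are the duals of the $T^r_N$.\qed

\begin{lemma}\label{lma:amplify}
Let $\Msc$ be a recursive model, $I\in\Msc$ and $\gamma\in\Rbb$.
\begin{description}
\item[(a)] If $I\notin\Asc_\gamma$, then for every $k$ and $q\in\Delta_k$ there is a normalized $K\in\Msc$ with $K\ge E^q_\gamma$. If $I\notin\Ssc_\gamma$, there is one with $K\le E^q_\gamma$.
\item[(b)] Suppose that $I$ is twice differentiable at $a$, with gradient $p$, and that $D^2I(a)(y,y)=\gamma\Var_p(y)$ for some $y$ with $\Var_p(y)>0$. Then $E^q_\gamma\in\Msc$ for every $k$ and $q\in\Delta_k$.
\end{description}
\end{lemma}

\proof When $q_1<1$, we have $E^q_\gamma(\varphi)=E_\gamma^{q_1}\big(\varphi_1,E^{q'}_\gamma(\varphi_2,\dots,\varphi_k)\big)$, where $q'$ is $q$ conditioned on $\{2,\dots,k\}$. By induction, M2 and monotonicity, it suffices to treat $k=2$, $q=(r,1-r)$.

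(a) Lemmas \ref{lma:second}(a) and \ref{lma:tree} give normalized $K_j\in\Msc$ with $K_j(x,0)\ge E^r_\gamma(x,0)-1/j$ for $|x|\le j$. By the Arzel\`a--Ascoli theorem a subsequence converges. Its limit $K$ belongs to $\Msc$, and $K\ge E^r_\gamma$ on $\Rbb^2$ by translation invariance. The second statement is dual.

(b) Translation invariance gives $D^2I(a)\id=0$, so we may assume $p\cdot y=0$. Let $\gamma'<\gamma<\gamma''$. Then \eqref{eq:test} holds for $\gamma'$ and its reverse holds for $\gamma''$, with the same $a$ and $y$. For small $\delta$ and large $N$, Lemma \ref{lma:tree} gives
$$E^r_{\gamma'}(x,0)-\varepsilon\le T^r_N(x,0)\le E^r_{\gamma''}(x,0)+\varepsilon\qquad\mbox{for }|x|\le L.$$
Let $\gamma',\gamma''\to\gamma$, $\varepsilon\to0$ and $L\to\infty$, and use M3.\qed

\section{Proofs}\label{sec:proofs}

\subsection{Proof of Theorem \ref{thm:rep}}

Any two simple functions are measurable with respect to a common finite partition. So (ii) says that $I$ is $\gamma$-concave. By Lemma \ref{lma:support} and $I(0)=0$, this is equivalent to (iii), and it clearly implies (i).

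Assume (i), and let $A=\{\varphi\,|\,I(\varphi)\ge0\}$. For $\varphi,\psi\in A$, apply the axiom to acts with utilities $\varphi-I(\varphi)$ and $\psi-I(\psi)$. By monotonicity, $m_\gamma(\varphi,\psi)\in A$. Iterating, $E^r_\gamma(\varphi,\psi)\in A$ for dyadic $r$, and hence for all $r\in[0,1]$ because $A$ is closed. Now let $\varphi,\psi$ be arbitrary, and put $a=I(\varphi)$, $b=I(\psi)$ and $r=e^{\gamma a}/(e^{\gamma a}+e^{\gamma b})$. Then
$$m_\gamma(\varphi,\psi)=m_\gamma(a,b)+E^r_\gamma(\varphi-a,\psi-b),$$
and the last term lies in $A$. So $I$ is $\gamma$-concave. The statement about A6$_\gamma$ follows by applying this to $\bar I$.\qed

\subsection{Proof of Theorem \ref{thm:main}}

\paragraph{Part (i).} Let $\dg=-\infty$. By definition $\Msc\subseteq\Asc_{\ug}$, so we prove the other inclusion.

For each real $\gamma$, some member of $\Msc$ is not $\gamma$-convex. Lemma \ref{lma:amplify}(a) gives a normalized $K_\gamma\in\Msc$ on $\Rbb^2$ with $K_\gamma\le m_\gamma$. Every normalized niveloid dominates $\min$. Hence $K_\gamma\to\min$ as $\gamma\to-\infty$, and $\min\in\Msc$.

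This has the following consequence.
\begin{quote}
$(*)$ Let $I$ be a niveloid on $\Rbb^k$. If for each $\psi$ there is a normalized $K_\psi\in\Msc$ with $I\le I(\psi)+K_\psi(\cdot-\psi)$, then $I\in\Msc$.
\end{quote}
Indeed, for a dense sequence $(\psi_j)$, the functionals $\min_{j\le N}\big(I(\psi_j)+K_{\psi_j}(\cdot-\psi_j)\big)$ belong to $\Msc$. They are $1$-Lipschitz and equal $I$ at $\psi_1,\dots,\psi_N$, so they converge to $I$.

If $\ug=-\infty$, then $\Asc_{-\infty}\subseteq\Msc$ by Lemma \ref{lma:chain}(b). Otherwise take any real $\gamma<\ug$. Some member of $\Msc$ is not $\gamma$-concave, so by Lemma \ref{lma:amplify}(a) every $E^q_\gamma$ is dominated by a normalized member of $\Msc$. Lemma \ref{lma:support}(b) and $(*)$ give $\Asc_\gamma\subseteq\Msc$. In particular, $E^q_\gamma\in\Msc$ for all $q$.

Now let $\gamma\uparrow\ug$. If $\ug$ is finite, we obtain $E^q_{\ug}\in\Msc$ for all $q$, and Lemma \ref{lma:support}(b) with $(*)$ gives $\Asc_{\ug}\subseteq\Msc$. If $\ug=\infty$, uniform $q$ gives $\max\in\Msc$ on each $\Rbb^k$. Every niveloid satisfies $I(\varphi)\le I(\psi)+\max_s(\varphi_s-\psi_s)$, so $(*)$ applies to all niveloids.

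\paragraph{Part (ii).} Apply (i) to the class of duals, which is a recursive model with indices $-\ug$ and $-\dg$.

\paragraph{Part (iii).} Let $\dg>-\infty$ and $\ug<\infty$. Then $\Msc\subseteq\Ssc_\alpha\cap\Asc_\beta$ for some real $\alpha,\beta$. For $I\in\Msc$ and any $\psi$, Lemma \ref{lma:support}(b) and its dual give $p,q$ with
\begin{equation}\label{eq:sandwich}
E^q_\alpha(z)\le I(\psi+z)-I(\psi)\le E^p_\beta(z)\quad\mbox{for all }z .
\end{equation}
The two bounds are smooth and vanish at $0$, so $q=p=\nabla I(\psi)$. By \eqref{eq:hessE},
$$|I(\psi+z)-I(\psi)-\nabla I(\psi)\cdot z|\le C|z|^2$$
with $C$ depending only on $\alpha$ and $\beta$. For $|e|=|z|$, expanding $I(\psi+z+e)$ around $\psi$ and around $\psi+z$ gives $(\nabla I(\psi+z)-\nabla I(\psi))\cdot e\le6C|z|^2$. So $\nabla I$ is Lipschitz, and $I$ is twice differentiable almost everywhere. If $\dg=\ug=\gamma$, then \eqref{eq:sandwich} with $\alpha=\beta=\gamma$ and $\psi=0$ gives $I=I(0)+E^p_\gamma$.

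Let $\Gamma$ be the set of real $\gamma$ such that $E^q_\gamma\in\Msc$ for all $k$ and $q\in\Delta_k$. It is closed, and it lies in $[\dg,\ug]$ by Lemma \ref{lma:chain}(d). It remains to show that $\Gamma$ is nonempty and equals $[\dg,\ug]$.

Take $I\in\Msc$ not of the form in M1. Its gradient is continuous, so it cannot always be a vertex of the simplex. It is therefore not a vertex on some open set. Lemma \ref{lma:amplify}(b), applied at a point of twice differentiability in that set, shows that $\Gamma\ne\emptyset$. Hence $\dg\le\ug$, and both are finite.

Suppose $\gamma=\max\Gamma<\ug$. Some $I\in\Msc$ is $\ug$-concave but not $\gamma$-concave. By Lemma \ref{lma:second}(b), there are a point $a$ of twice differentiability and a vector $y$ with
$$\gamma\Var_p(y)<D^2I(a)(y,y)\le\ug\,\Var_p(y),\qquad p=\nabla I(a).$$
This forces $\Var_p(y)>0$, and Lemma \ref{lma:amplify}(b) gives an element of $\Gamma$ larger than $\gamma$, a contradiction. So $\ug\in\Gamma$, and dually $\dg\in\Gamma$.

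Finally, $\Msc$ contains $m_{\dg}\big(E^r_{\ug},E^{1-r}_{\ug}\big)$ for $r\in[0,1]$. Let $g(x)$ be its value at $(x,0)$. Then $g'(0)=\frac12$ and
$$\frac{g''(0)}{g'(0)(1-g'(0))}=\dg+4r(1-r)(\ug-\dg).$$
This ratio takes every value in $[\dg,\ug]$, so $\Gamma=[\dg,\ug]$ by Lemma \ref{lma:amplify}(b).

\paragraph{The remaining assertions.} In cases (i) and (ii), the statement about $m_\gamma$ follows from Lemma \ref{lma:chain}(d). In case (iii) it follows from that lemma and $\Gamma=[\dg,\ug]$. The class $\Asc_\gamma$ contains $\min$ and $m_\gamma$, so it has a non-differentiable member and its indices are $-\infty$ and $\gamma$. Dually, $\Ssc_\gamma$ contains $\max$ and has indices $\gamma$ and $\infty$. This gives the last two sentences of the theorem.\qed

\subsection{Proof of Proposition \ref{prop:many}}

For $\kappa>0$, let $\Hsc_\kappa$ be the class of niveloids that extend holomorphically to the convex tube
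$$\{z\in\mathbb{C}^n\,|\,\max_s\imag z_s-\min_s\imag z_s<\pi/\kappa\}$$
and satisfy $\min_s\imag z_s\le\imag I(z)\le\max_s\imag z_s$ there. It satisfies M1 and M2. For M3, the bound on the imaginary parts bounds the derivatives locally uniformly, so Montel's theorem applies to any sequence that converges on $\Rbb^n$.

If $|\gamma|\le\kappa$, then $E^p_\gamma\in\Hsc_\kappa$. This is clear for $\gamma=0$. Otherwise the numbers $e^{\gamma z_s}$ have arguments in an interval of length less than $\pi$, so their convex combination is nonzero and has its argument in the same interval. Consequently, for $\kappa>\max(|\alpha|,|\beta|)$, the recursive model $\Msc_\kappa=\Ssc_\alpha\cap\Asc_\beta\cap\Hsc_\kappa$ contains $m_\alpha$ and $m_\beta$. Its indices are therefore $\alpha$ and $\beta$.

We show that these models are distinct. By duality assume $\mu=(\alpha+\beta)/2\ge0$. For $\eta\in(0,1)$, let $J=(1-\eta)m_\mu+\eta m_\kappa\in\Hsc_\kappa$ and $g(x)=J(x,0)$. With $s=1/(1+e^{-\mu x})$ and $t=1/(1+e^{-\kappa x})$,
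$$g'=(1-\eta)s+\eta t,\qquad g''=(1-\eta)\mu s(1-s)+\eta\kappa t(1-t).$$
Since $s$ lies between $\frac12$ and $t$, we have $t(1-t)\le s(1-s)$ and $g'(1-g')\le s(1-s)$. By concavity, $g'(1-g')\ge(1-\eta)s(1-s)$. Hence
$$(1-\eta)\mu\le\frac{g''}{g'(1-g')}\le\mu+\frac{\eta\kappa}{1-\eta}.$$
For small $\eta$, \eqref{eq:binary} and its dual give $J\in\Msc_\kappa$. But $g'$ has a pole at $i\pi/\kappa$, so $J\notin\Hsc_{\kappa'}$ for $\kappa'<\kappa$.\qed

\subsection{Proof of Theorem \ref{thm:ib}}

For $\lambda>0$ we have $m_\gamma(\lambda x,\lambda y)=\lambda m_{\lambda\gamma}(x,y)$. So a positively homogeneous niveloid is $\gamma$-concave if and only if it is $\lambda\gamma$-concave, and likewise for convexity. Its indices therefore lie in $\{-\infty,0,\infty\}$. Thus $\ug(I)=\infty$ if $I$ is not concave, and $\dg(I)=-\infty$ if $I$ is not convex. By Lemma \ref{lma:chain}(b) and homogeneity, $\ug(I)=-\infty$ exactly when $I$ is a worst-case rule. Dually, $\dg(I)=\infty$ exactly when $I$ is a best-case rule. Apply Theorem \ref{thm:main} to $\langle I\rangle$.\qed

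\subsection{Proof of Theorem \ref{thm:order}}

Clearly (ii) implies (i). For the converse, take the pairs $(i,j)$ as states and let $p_{ij}$ be the point masses.

Fix $J$, and let $\Msc$ be the class of all niveloids $I$, in any number of variables, that satisfy (ii). It satisfies M1 because $J$ is translation invariant, and M3 because $J$ is continuous. For M2, let $I,K^1,\dots,K^l\in\Msc$, where $I$ acts on the index $t\le l$. Then
$$J_j\big(I_t(K^t_i(x_{ij}))\big)\le I_t\big(J_j(K^t_i(x_{ij}))\big)\le I_t\big(K^t_i(J_j(x_{ij}))\big).$$
Also $\min\in\Msc$, because $J$ is monotone. Hence $\dg(\Msc)=-\infty$, and Theorem \ref{thm:main} gives $\Msc=\Asc_\beta$ for some $\beta$.

By Lemma \ref{lma:chain}(d), $m_\gamma\in\Asc_\beta$ if and only if $\gamma\le\beta$. On the other hand, (ii) for $I=m_\gamma$ is precisely the statement that $J$ is $\gamma$-convex, that is, $\gamma\le\dg(J)$. So $\beta=\dg(J)$, and (ii) is equivalent to (iii).\qed

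\section*{References}
\begin{description}
\itemsep=0pt
\parskip=0pt

\item Alvarez, O., J.-M. Lasry, and P.-L. Lions (1997): ``Convex Viscosity Solutions and State Constraints,'' \textit{Journal de Math\'ematiques Pures et Appliqu\'ees} 76, 265--288.

\item Barles, G., and P.E. Souganidis (1991): ``Convergence of Approximation Schemes for Fully Nonlinear Second Order Equations,'' \textit{Asymptotic Analysis} 4, 271--283.

\item Cerreia-Vioglio, S., L.P. Hansen, F. Maccheroni, and M. Marinacci (2020): ``Making Decisions under Model Misspecification,'' arXiv:2008.01071.

\item Chandrasekher, M., M. Frick, R. Iijima, and Y. Le Yaouanq (2022): ``Dual-Self Representations of Ambiguity Preferences,'' \textit{Econometrica} 90, 1029--1061.

\item Dupuis, P., and R.S. Ellis (1997): \textit{A Weak Convergence Approach to the Theory of Large Deviations}. New York: Wiley.

\item Ellsberg, D. (1961): ``Risk, Ambiguity, and the Savage Axioms,'' \textit{Quarterly Journal of Economics} 75, 643--669.

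\item Epstein, L.G., and M. Schneider (2003): ``Recursive Multiple-Priors,'' \textit{Journal of Economic Theory} 113, 1--31.

\item Ghirardato, P., F. Maccheroni, and M. Marinacci (2004): ``Differentiating Ambiguity and Ambiguity Attitude,'' \textit{Journal of Economic Theory} 118, 133--173.

\item Ghirardato, P., and M. Marinacci (2002): ``Ambiguity Made Precise: A Comparative Foundation,'' \textit{Journal of Economic Theory} 102, 251--289.

\item Gilboa, I., and D. Schmeidler (1989): ``Maxmin Expected Utility with Non-Unique Prior,'' \textit{Journal of Mathematical Economics} 18, 141--153.

\item Hansen, L.P., and T.J. Sargent (2001): ``Robust Control and Model Uncertainty,'' \textit{American Economic Review} 91, 60--66.

\item Hansen, L.P., and T.J. Sargent (2022): ``Structured Ambiguity and Model Misspecification,'' \textit{Journal of Economic Theory} 199, 105165.

\item Hurwicz, L. (1951): ``Some Specification Problems and Applications to Econometric Models,'' \textit{Econometrica} 19, 343--344.

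\item Klibanoff, P., M. Marinacci, and S. Mukerji (2005): ``A Smooth Model of Decision Making under Ambiguity,'' \textit{Econometrica} 73, 1849--1892.

\item Krivine, J.-L. (1976): ``Sous-espaces de dimension finie des espaces de Banach r\'eticul\'es,'' \textit{Annals of Mathematics} 104, 1--29.

\item Kupper, M., and W. Schachermayer (2009): ``Representation Results for Law Invariant Time Consistent Functions,'' \textit{Mathematics and Financial Economics} 2, 189--210.

\item Maccheroni, F., M. Marinacci, and A. Rustichini (2006a): ``Ambiguity Aversion, Robustness, and the Variational Representation of Preferences,'' \textit{Econometrica} 74, 1447--1498.

\item Maccheroni, F., M. Marinacci, and A. Rustichini (2006b): ``Dynamic Variational Preferences,'' \textit{Journal of Economic Theory} 128, 4--44.

\item Post, E.L. (1941): \textit{The Two-Valued Iterative Systems of Mathematical Logic}. Princeton: Princeton University Press.

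\item Sarin, R., and P.P. Wakker (1998): ``Dynamic Choice and Nonexpected Utility,'' \textit{Journal of Risk and Uncertainty} 17, 87--119.

\item Schep, A.R. (1995): ``Minkowski's Integral Inequality for Function Norms,'' in \textit{Operator Theory in Function Spaces and Banach Lattices}. Basel: Birkh\"auser, 299--308.

\item Schmeidler, D. (1989): ``Subjective Probability and Expected Utility without Additivity,'' \textit{Econometrica} 57, 571--587.

\item Skiadas, C. (2013): ``Smooth Ambiguity Aversion toward Small Risks and Continuous-Time Recursive Utility,'' \textit{Journal of Political Economy} 121, 775--792.

\item Strzalecki, T. (2011): ``Axiomatic Foundations of Multiplier Preferences,'' \textit{Econometrica} 79, 47--73.

\item Xia, J. (2020): ``Decision Making under Uncertainty: A Game of Two Selves,'' arXiv preprint.

\end{description}

\end{document}
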